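\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}

\newcommand{\G}{\Gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\mathcal D}

\title{An elementary proof of the differentiability of the entropy\\
of random walks on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mathieu's theorem: on a nonelementary hyperbolic
group, the asymptotic entropy and the rate of escape are differentiable
functions of a driving measure with fixed finite support, and their
derivatives are asymptotic covariances. The proof rests on the definition of
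hyperbolicity, Kesten's criterion and the Cauchy--Schwarz inequality. It uses
no boundary, no Ancona inequality and no central limit theorem.
\end{abstract}

\section{Introduction}

Let $\mu$ be a finitely supported probability measure on a group $\G$, with
convolution powers $\mu^n$, and let $d$ be a left-invariant metric on $\G$.
The \emph{asymptotic entropy} of Avez \cite{avez} and the \emph{rate of escape}
are the limits
\begin{equation}\label{eq:hl}
h(\mu):=\lim_{n\to\infty}-\frac1n\sum_{x}\mu^n(x)\log\mu^n(x),
\qquad
\ell(\mu;d):=\lim_{n\to\infty}\frac1n\sum_{x}\mu^n(x)\,d(\id,x).
\end{equation}

Suppose that $\G$ is hyperbolic and nonelementary, and keep the support of
$\mu$ fixed. Erschler and Kaimanovich \cite{EK} proved that $h$ and $\ell$ are
continuous in $\mu$, and Ledrappier \cite{led} that they are Lipschitz.
Mathieu \cite{M} then showed, for symmetric measures, that they are
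differentiable, and he expressed the derivatives as covariances. His proof
combines a change of measure with a central limit theorem obtained on the
boundary of $\G$. It also needs the estimates of \cite{bhm2} on the harmonic
measure and the Green metric, which depend on Ancona's inequality, and a
comparison between the Green metrics of nearby measures.

Other proofs have appeared since. Gou\"ezel \cite{gou} proved that $h$ is
analytic, as is $\ell$ for a word metric, using operators on the Busemann
boundary and strong Ancona inequalities. The work closest to ours is that of
Mathieu and Sisto \cite{MS}. They replace boundary theory by \emph{deviation
inequalities}, that is, bounds uniform in time on the failure of the distance
to be additive along the walk. They keep the route through the central limit
theorem. To treat the entropy, they prove a deviation inequality in the Green
metric and control the dependence of this metric on $\mu$. Choi \cite{choi}
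obtained the differentiability of $\ell$ in great generality by the pivoting
technique. He points out that the known proofs for $h$ all rest on Ancona's
inequality.

Our proof has two main points. First, we differentiate at time $n$ and show
that the derivatives are themselves almost additive in $n$. This takes one
application of the Cauchy--Schwarz inequality, and it tolerates an additivity
defect that grows like $\log n$. Such a bound is much easier to get than a
uniform one. Second, we apply this argument directly to $-\log\mu^n$, and not
to a Green metric. The defect is then the information carried by an
intermediate position of the walk given its endpoint, and we bound it by
counting the points close to a geodesic. The Green metric appears only in the
last lemma, to put the derivative in Mathieu's form, and nothing about its
geometry is needed.

Several ingredients are borrowed. The formula for the derivative at time $n$
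is the starting point of \cite{M}. Working with moments of the defect is the
method of \cite{MS}, where almost additivity is used for the variance.
Proposition~\ref{prop:dev} is a form of the logarithmic tracking of geodesics
\cite{bhm2,sisto}; we follow the plan of Sisto's proof \cite{sisto}, adapted to
metrics that need not be geodesic. Bounding a conditional entropy by counting
points near a geodesic is the idea of Kaimanovich's ray and strip criteria
\cite{kaim}; see also \cite{EK}. All of these are proved below in the form we
need.

The argument gives continuous differentiability. It requires neither the
symmetry of $\mu$ nor the assumption (BA) of \cite{M} that the Busemann and
Gromov boundaries agree. In view of \cite{gou,MS,choi}, we claim novelty for
the proof only.

\section{Definitions and results}

\subsection{Definitions}

The Gromov product in a metric $d$ is
$(x,y)_w:=\frac12\bigl(d(w,x)+d(w,y)-d(x,y)\bigr)$. It lies between $0$ and
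$\min\{d(w,x),d(w,y)\}$. The metric is \emph{hyperbolic} if, for some
$\tau\ge0$ and all $x,y,z,w$,
\begin{equation}\label{eq:hyp}
(x,y)_w\ge\min\{(x,z)_w,(z,y)_w\}-\tau .
\end{equation}
Throughout, $\G$ is a nonelementary hyperbolic group: it is finitely generated
and nonamenable, and its word metrics are hyperbolic; see \cite{gh}. As in
\cite{M}, $\D(\G)$ is the set of left-invariant hyperbolic metrics on $\G$ that
are equivalent to a word metric, up to multiplicative and additive constants.
In such a metric, a ball of radius $r$ has at most $e^{C(r+1)}$ points.

Fix a finite symmetric generating set $S$. The set $\cP(S)$ of probability
measures with support equal to $S$ is an open simplex. For $0<\eps<1/\#S$, put
\[
\cP_\eps:=\{\mu\in\cP(S):\mu(a)\ge\eps\text{ for all }a\in S\}.
\]
The letter $C$ stands for a constant that may change from line to line and
depends only on $\G$, $S$, $d$ and $\eps$.

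Under $\Prob^\mu$, the increments $X_1,X_2,\dots$ are independent with law
$\mu$, and the random walk is $Z_0:=\id$, $Z_n:=X_1\cdots X_n$. The law of
$Z_n$ is $\mu^n$, whose support $S^n$ does not depend on $\mu\in\cP(S)$. We
write $\E^\mu$ for the expectation and $\|\cdot\|_2$ for the norm in
$L^2(\Prob^\mu)$.

The only result on random walks that we quote is Kesten's criterion
\cite{kesten}: \emph{if $u$ is the uniform measure on a finite symmetric
generating set of a nonamenable group $\G$, then the operator
$P_uf(x):=\sum_a u(a)f(xa)$ has norm $\|P_u\|<1$ on $\ell^2(\G)$.}
Take $u$ uniform on $S$ and $t:=\eps\,\#S$. Any $\mu\in\cP_\eps$ is of the form
$tu+(1-t)\mu'$ with $\mu'$ a probability measure, so that
$\|P_\mu\|\le\rho:=t\|P_u\|+1-t$. Thus $0<\rho<1$ and
\begin{equation}\label{eq:kesten}
\mu^n(x)\le\rho^n\qquad(\mu\in\cP_\eps,\ n\ge0,\ x\in\G).
\end{equation}
In particular the Green function $G^\mu(x):=\sum_{n\ge0}\mu^n(x)$ is finite.
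The \emph{Green metric} is
\[
d_G^\mu(x,y):=\log G^\mu(\id)-\log G^\mu(x^{-1}y).
\]
It may fail to be symmetric when $\mu$ is not symmetric; this will not matter.

\subsection{Differentiability of $\ell$ and $h$}

Call a function $\nu:S\to\R$ \emph{$\mu$-centered} if $\sum_a\nu(a)\mu(a)=0$.
For such a function, let $M_n:=\sum_{j=1}^n\nu(X_j)$, so that $\E^\mu[M_n]=0$.
The asymptotic covariance of \cite[(2.4)]{M} is
\begin{equation}\label{eq:sigma}
\sigma(\nu,\mu;d):=\lim_{n\to\infty}\frac1n\E^\mu\bigl[d(\id,Z_n)\,M_n\bigr].
\end{equation}

Let $(\mu_\lambda)_{\lambda\in[-1,1]}$ be a curve in $\cP(S)$ such that, for
each $a\in S$, the function $\lambda\mapsto\log\mu_\lambda(a)$ has a derivative
$\nu(a)$ at $\lambda=0$. In other words, the curve is differentiable at $0$
with velocity $\nu\mu_0$. In particular $\nu$ is $\mu_0$-centered. The next two
statements contain Theorems~2.1 and~2.2 of \cite{M}.

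\begin{theo}\label{theo:escape}
Let $d\in\D(\G)$. The function $\ell(\cdot\,;d)$ is of class $C^1$ on $\cP(S)$,
the limit $\sigma(\nu,\mu_0;d)$ exists, and
\[
\frac{d}{d\lambda}\Big|_{\lambda=0}\ell(\mu_\lambda;d)=\sigma(\nu,\mu_0;d).
\]
\end{theo}

\begin{theo}\label{theo:entropy}
The function $h$ is of class $C^1$ on $\cP(S)$, the limit
$\sigma(\nu,\mu_0;d_G^{\mu_0})$ exists, and
\[
\frac{d}{d\lambda}\Big|_{\lambda=0}h(\mu_\lambda)=\sigma(\nu,\mu_0;d_G^{\mu_0}).
\]
\end{theo}

\subsection{Heuristics and a general criterion}

We treat $\ell$ and $h$ together. For $x\in S^n$, let either
\[
q_n(x):=d(\id,x)\quad\text{(metric case)}
\qquad\text{or}\qquad
q_n(x):=-\log\mu^n(x)\quad\text{(entropy case)}.
\]
Put $L_n(\mu):=\E^\mu[q_n(Z_n)]$ and, for $n,m\ge1$, define the \emph{defect}
\begin{equation}\label{eq:defect}
\Psi_{n,m}:=q_n(Z_n)+q_m(Z_n^{-1}Z_{n+m})-q_{n+m}(Z_{n+m}).
\end{equation}
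It is nonnegative, by the triangle inequality in the metric case and because
$\mu^{n+m}(xy)\ge\mu^n(x)\mu^m(y)$ in the entropy case. Hence $L_n(\mu)$ is
subadditive, and $L(\mu):=\lim_n L_n(\mu)/n$ exists. This limit is
$\ell(\mu;d)$ or $h(\mu)$.

The derivative of $L_n$ is the covariance of $q_n(Z_n)$ and $M_n$. If the
defect vanished, this covariance would be additive in $n$. In general the error
is the covariance of $\Psi_{n,m}$ and $M_{n+m}$, and $M_{n+m}$ is only of order
$\sqrt{n+m}$. A crude bound on the defect should therefore allow us to exchange
the limit and the derivative. The following criterion, in which the geometry of
$\G$ plays no role, makes this precise.

\begin{theo}\label{theo:criterion}
In either case, assume that for every $\eps$ there is a constant $C$ such that
\begin{equation}\label{eq:logdefect}
\|\Psi_{n,m}\|_2\le C\log(n+m)\qquad(\mu\in\cP_\eps,\ n,m\ge1).
\end{equation}
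Then $L$ is of class $C^1$ on $\cP(S)$. For $\mu\in\cP(S)$ and $\mu$-centered
$\nu$, the sequence $\frac1n\E^\mu[q_n(Z_n)M_n]$ converges to the derivative of
$L$ at $\mu$ in the direction $\nu\mu$.
\end{theo}

\section{Proofs of Theorems \ref{theo:escape} and \ref{theo:criterion}}

Sections \ref{sec:geo} and \ref{sec:moments} establish \eqref{eq:logdefect} in
the metric case, for a fixed $d\in\D(\G)$. Section~\ref{sec:criterion} proves
the criterion and deduces Theorem~\ref{theo:escape}.

\subsection{Geometric input}\label{sec:geo}

Cutting a chain $x_0,\dots,x_k$ in two halves and iterating \eqref{eq:hyp}, one
gets the usual inequality
\begin{equation}\label{eq:chain}
(x_0,x_k)_w\ge\min_{1\le l\le k}(x_{l-1},x_l)_w-\tau\lceil\log_2k\rceil .
\end{equation}
We use it to show that a path making a large detour contains a long piece that
almost closes up.

\begin{lm}\label{lem:loop}
Let $z_0,\dots,z_N\in\G$ satisfy $d(z_{k-1},z_k)\le\kappa$ for all $k$, and let
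$0\le n\le N$. There are indices $0\le i\le j\le N$ such that
\[
(z_0,z_N)_{z_n}\le\kappa\,(j-i+1)
\qquad\text{and}\qquad
d(z_i,z_j)\le r_N:=2\kappa+2\tau\lceil\log_2(N+1)\rceil .
\]
\end{lm}

\begin{proof}
Put $w:=z_n$ and $R:=(z_0,z_N)_w$. Let $i$ and $j$ be the first and the last
index $k$ such that $d(w,z_k)\le R$. Then $i\le n\le j$.

We have $d(w,z_i)\ge R-\kappa$. Indeed, $d(w,z_{i-1})>R$ if $i>0$, while
$d(w,z_0)\ge R$ covers the case $i=0$. Since $d(w,z_i)\le\kappa(n-i)$, the
first inequality follows.

Now consider the chain
\[
z_i,\ z_{i-1},\ \dots,\ z_0,\ z_N,\ z_{N-1},\ \dots,\ z_j ,
\]
which has at most $N+1$ links. The link from $z_0$ to $z_N$ has Gromov product
$R$ at $w$. Every other link joins two points $x,y$ with $d(x,y)\le\kappa$, one
of which, say $x$, satisfies $d(w,x)>R$. For such a link,
$(x,y)_w\ge d(w,x)-d(x,y)\ge R-\kappa$. So \eqref{eq:chain} gives
$(z_i,z_j)_w\ge R-r_N/2$, and
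\[
d(z_i,z_j)=d(w,z_i)+d(w,z_j)-2(z_i,z_j)_w\le r_N. \qedhere
\]
\end{proof}

\subsection{Moment estimates}\label{sec:moments}

Our logarithmic bounds all come from the following observation, in which
$t^+:=\max\{t,0\}$.

\begin{lm}\label{lem:exp}
If a real random variable $W$ satisfies $\E[e^W]\le A$ with $A\ge1$, then
$\|W^+\|_2\le\log A+\sqrt2$.
\end{lm}

\begin{proof}
Use $W^+\le\log A+(W-\log A)^+$ and $(t^+)^2\le2e^t$.
\end{proof}

\begin{prop}\label{prop:dev}
For all $\mu\in\cP_\eps$ and $n,m\ge1$, we have
$\|(\id,Z_{n+m})_{Z_n}\|_2\le C\log(n+m)$.
\end{prop}

\begin{proof}
Put $N:=n+m\ge2$, $R:=(\id,Z_N)_{Z_n}$ and $\kappa:=\max_{a\in S}d(\id,a)$.
Write $\rho=e^{-2\theta}$ with $\theta>0$, and let $W:=\theta(R/\kappa-1)$. By
Lemma~\ref{lem:loop},
\[
e^W\le\sum_{0\le i\le j\le N}e^{\theta(j-i)}\,\mathbf 1\{d(Z_i,Z_j)\le r_N\}.
\]
The element $Z_i^{-1}Z_j$ has law $\mu^{j-i}$, and a ball of radius $r_N$ has
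at most $N^C$ points. Hence \eqref{eq:kesten} gives
$\Prob^\mu[d(Z_i,Z_j)\le r_N]\le N^Ce^{-2\theta(j-i)}$, and
\[
\E^\mu[e^W]\le(N+1)\,N^C\sum_{k\ge0}e^{-\theta k}.
\]
Since $0\le R\le\kappa+\kappa W^+/\theta$, the result follows from
Lemma~\ref{lem:exp}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:criterion}}\label{sec:criterion}

Let $\mu\in\cP_\eps$ and let $v=\nu\mu$ be a tangent vector to $\cP(S)$, which
means that $\nu$ is $\mu$-centered. By linearity we may assume that
$\max_a|v(a)|\le1$. Then $|\nu|\le1/\eps$, and so $\|M_n\|_2\le\sqrt n/\eps$.
Put
\[
c_n:=\E^\mu[q_n(Z_n)M_n].
\]

\emph{Step 1: $c_n$ is the derivative of $L_n$ at $\mu$ in the direction $v$.}
Differentiating the polynomial
$\mu^n(x)=\sum_{a_1\cdots a_n=x}\mu(a_1)\cdots\mu(a_n)$, we get
$\partial_v\mu^n(x)=\E^\mu[M_n\mathbf 1\{Z_n=x\}]$. Therefore
\[
\partial_vL_n(\mu)=c_n+\sum_{x\in S^n}\mu^n(x)\,\partial_vq_n(x).
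\]
In the metric case $q_n$ does not depend on $\mu$, and the last sum vanishes.
In the entropy case it equals $-\sum_x\partial_v\mu^n(x)=-\E^\mu[M_n]=0$.%
\footnote{The metric case of Step 1 is formula (2.8) of \cite{M}. The
cancellation in the entropy case is noted in a heuristic left as a comment in
the source file of that paper.}

\emph{Step 2: $c_n$ is almost additive.}
The pair $\bigl(Z_n^{-1}Z_{n+m},\,M_{n+m}-M_n\bigr)$ is independent of
$(Z_n,M_n)$ and has the law of $(Z_m,M_m)$. Multiply \eqref{eq:defect} by
$M_{n+m}=M_n+(M_{n+m}-M_n)$ and take expectations. The two cross terms vanish
because $M_n$ and $M_{n+m}-M_n$ are centered, and we are left with
\[
c_n+c_m-c_{n+m}=\E^\mu[\Psi_{n,m}M_{n+m}].
\]
By the Cauchy--Schwarz inequality and \eqref{eq:logdefect},
\begin{equation}\label{eq:almost}
|c_{n+m}-c_n-c_m|\le C\sqrt{n+m}\,\log(n+m)\le A\,(n+m)^{3/4},
\end{equation}
where $A$ does not depend on $n$, $m$, $v$ or $\mu\in\cP_\eps$.

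\emph{Step 3: $c_n/n$ converges uniformly.}
We use the doubling argument of Hyers \cite{hyers} and Aoki \cite{aoki}. By
\eqref{eq:almost}, for $k\ge1$,
\[
\bigl|2^{-k}c_{2^kn}-2^{-(k-1)}c_{2^{k-1}n}\bigr|\le A\,n^{3/4}\,2^{-k/4}.
\]
So $b_n:=\lim_k2^{-k}c_{2^kn}$ exists, and $|c_n-b_n|\le6An^{3/4}$. Apply
\eqref{eq:almost} to $2^kn$ and $2^km$, divide by $2^k$ and let $k\to\infty$.
This gives $b_{n+m}=b_n+b_m$. Thus $b_n=nb_1$, and
\[
|c_n/n-b_1|\le6A\,n^{-1/4}.
\]

We have shown that the differentials of the smooth functions $L_n/n$ converge
uniformly on each $\cP_\eps$. The interiors of these sets cover $\cP(S)$, and
$L_n/n\to L$ pointwise. Hence $L$ is of class $C^1$, and
$\partial_vL(\mu)=\lim_nc_n/n$. \qed

\begin{proof}[End of the proof of Theorem \ref{theo:escape}]
In the metric case $\Psi_{n,m}=2(\id,Z_{n+m})_{Z_n}$, so
Proposition~\ref{prop:dev} gives \eqref{eq:logdefect}. Apply
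Theorem~\ref{theo:criterion}, and then the chain rule at $\lambda=0$.
\end{proof}

\section{Proof of Theorem \ref{theo:entropy}}

In this section, distances and Gromov products refer to the word metric $d$
defined by $S$, which belongs to $\D(\G)$. We write $|x|:=d(\id,x)$ and
$K:=\log(2\,\#S)$. We first check that few points lie nearly between $\id$ and
a given point $y$.

\begin{lm}\label{lem:count}
For all $y\in\G$, we have
$\displaystyle\sum_{z\in\G}e^{-K(\id,y)_z}\le C(|y|+1)$.
\end{lm}

\begin{proof}
Fix a geodesic $\id=y_0,y_1,\dots,y_{|y|}=y$. Let $z\in\G$ and $R:=(\id,y)_z$.
The number $|z|-R=(z,y)_{\id}$ lies in $[0,|y|]$; call $t$ its integer part.
Using $d(z,y)-|y|=2R-|z|$, we find
\begin{align*}
2(\id,y_t)_z&=d(z,y_t)+|z|-t\ \ge\ d(z,y_t)+R,\\
2(y_t,y)_z&=d(z,y_t)+d(z,y)-|y|+t\ \ge\ d(z,y_t)+R-1.
\end{align*}
By \eqref{eq:hyp}, the smaller of the two left-hand sides is at most
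$2R+2\tau$. Hence $d(z,y_t)\le R+2\tau+1$. A sphere of radius $k$ has at most
$(\#S)^k$ points, and so
\[
\sum_ze^{-K(\id,y)_z}
\le e^{K(2\tau+1)}\sum_{t=0}^{|y|}\sum_ze^{-Kd(z,y_t)}
\le2e^{K(2\tau+1)}(|y|+1). \qedhere
\]
\end{proof}

\begin{prop}\label{prop:info}
The bound \eqref{eq:logdefect} holds in the entropy case.
\end{prop}

\begin{proof}
Put $N:=n+m$ and $R:=(\id,Z_N)_{Z_n}$. On an event $\{Z_n=z,\ Z_N=y\}$ of
positive probability,
\[
e^{\Psi_{n,m}}=\frac{\mu^N(y)}{\mu^n(z)\,\mu^m(z^{-1}y)},
\]
and the denominator is exactly the probability of this event. By
Lemma~\ref{lem:count}, and since $|y|\le N$ on the support of $\mu^N$,
\[
\E^\mu\bigl[e^{\Psi_{n,m}-KR}\bigr]
\le\sum_y\mu^N(y)\sum_ze^{-K(\id,y)_z}\le C(N+1).
\]
Now $0\le\Psi_{n,m}\le KR+(\Psi_{n,m}-KR)^+$. Both terms on the right have
$L^2$ norm at most $C\log N$, the first by Proposition~\ref{prop:dev} and the
second by Lemma~\ref{lem:exp}.
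\end{proof}

Theorem~\ref{theo:criterion} now shows that $h$ is of class $C^1$ on $\cP(S)$.
With the chain rule, it also gives
\begin{equation}\label{eq:hprime}
\frac{d}{d\lambda}\Big|_{\lambda=0}h(\mu_\lambda)
=\lim_{n\to\infty}\frac1n\E^{\mu_0}\bigl[\bigl(-\log\mu_0^n(Z_n)\bigr)M_n\bigr].
\end{equation}

It remains to replace $-\log\mu_0^n$ by the Green metric. The next lemma uses
only \eqref{eq:kesten}. It is a quantitative form of the equality between the
entropy and the rate of escape in the Green metric \cite{BP,bhm1}.

\begin{lm}\label{lem:green}
Let $\mu\in\cP_\eps$, $n\ge2$ and $W_n:=\log G^\mu(Z_n)-\log\mu^n(Z_n)$. Then
$\|W_n\|_2\le C\log n$.
\end{lm}

\begin{proof}
We have $W_n\ge0$ because $G^\mu\ge\mu^n$. By \eqref{eq:kesten},
\[
\E^\mu[e^{W_n}]=\sum_{x\in S^n}G^\mu(x)=\sum_{k\ge0}\mu^k(S^n)
\le\sum_{k\ge0}\min\bigl\{1,(\#S)^n\rho^k\bigr\}
\le\Bigl\lceil\frac{n\log\#S}{\log(1/\rho)}\Bigr\rceil+\frac1{1-\rho}.
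\]
This is at most $Cn$, and Lemma~\ref{lem:exp} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theo:entropy}]
Take $\mu=\mu_0$, and $\eps$ such that $\mu_0\in\cP_\eps$. By definition,
\[
d_G^{\mu_0}(\id,Z_n)=-\log\mu_0^n(Z_n)+\log G^{\mu_0}(\id)-W_n .
\]
Multiply by $M_n/n$ and take expectations. The constant $\log G^{\mu_0}(\id)$
contributes nothing, since $M_n$ is centered. By Lemma~\ref{lem:green}, the
contribution of $W_n$ is bounded in absolute value by
$\|W_n\|_2\|M_n\|_2/n=O(n^{-1/2}\log n)$. Hence the limit
$\sigma(\nu,\mu_0;d_G^{\mu_0})$ exists and equals the right-hand side of
\eqref{eq:hprime}.
\end{proof}

\end{document}
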